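\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{corB}{Corollary B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{convention}[thm]{}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbF}{\mathbb F}
\newcommand{\bbI}{\mathbb I}
\newcommand{\un}{\underline}
\newcommand{\ov}{\overline}
\newcommand{\J}{\overline J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cJ}{\mathcal J}
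\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\fj}{\mathfrak j}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fa}{\mathfrak a}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\spe}{sp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Fourier-Mukai partners of compactified Jacobians}
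\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Melo, Rapagnetta and Viviani showed that all the fine compactified Jacobians of a reduced projective curve $X$ with locally planar singularities have the same derived category. We prove the converse: if $X$ is a Picard general complex curve without separating nodes, then no other reduced projective scheme has this derived category. In particular, the compactified Jacobian of an integral Picard general curve is determined by its derived category. There is no restriction on the genus or on the planar singularities. We show that a very general locally trivial deformation of any planar curve without separating nodes is Picard general, and that so is every such curve with rational components and one singular point. Previously, the partners were known for smooth curves (Orlov, Polishchuk) and in arithmetic genus one (L\'opez Mart\'in, Tejero Prieto).
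\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Two projective schemes are called \emph{Fourier-Mukai partners} if their bounded derived categories of coherent sheaves are equivalent. The first non-isomorphic partners were found by S. Mukai \cite{Muk1} among abelian varieties, and for abelian varieties the classification of partners is complete. A smooth partner of an abelian variety $A$ is an abelian variety $A'$ (see \cite{HN}), and, by the work of D. Orlov \cite{Orl} and A. Polishchuk \cite{Pol}, $A'$ is a partner exactly when there is an isometric isomorphism $A'\times A'^{\vee}\cong A\times A^{\vee}$. In particular, the Jacobian of a very general smooth curve has no smooth partner other than itself.

Mukai's equivalence survives when the curve acquires locally planar singularities. This was proved by D. Arinkin \cite{Ar1}, \cite{Ar2} for integral curves, and by M. Melo, A. Rapagnetta and F. Viviani \cite{MRV1}, \cite{MRV2} for reduced curves. A reducible curve has several fine compactified Jacobians, in general not even homeomorphic to each other (see \cite[Thm. B]{MRV0}), and the main theorem of \cite{MRV2} says that they are all partners of one another.

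This paper asks whether that list is complete. To our knowledge, for singular curves the answer was known only in arithmetic genus one, where compactified Jacobians are themselves curves. Their derived categories were studied by Burban-Kreussler \cite{BK}, and their partners were found by A. C. L\'opez Mart\'in \cite{LM} and L\'opez Mart\'in-Tejero Prieto \cite{LT}. In higher genus, a compactified Jacobian is a non-normal scheme which may have infinitely many orbits under the generalized Jacobian. Moreover, Orlov's invariant carries little information: for every rational curve of arithmetic genus $g$ with unibranch singularities, the analogue of $A\times A^{\vee}$ is ${\mathbb G}_a^{2g}$.

\subsection{Fine compactified Jacobians and Picard general curves}

Let $X$ be a reduced connected projective complex curve with locally planar singularities, of arithmetic genus $g\geq 1$. We assume throughout that $X$ has no separating nodes. The fine compactified Jacobians of an arbitrary planar curve are products of those of curves without separating nodes, by \cite[Thm. D]{MRV0}.

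A \emph{polarization} $\un q$ assigns a rational number to each irreducible component of $X$, in such a way that the total sum $|\un q|$ is an integer. For a subcurve $Y$, let $\un q_Y$ be the sum over the components of $Y$. A rank-$1$ torsion-free sheaf $I$ with $\chi(I)=|\un q|$ is \emph{$\un q$-semistable} if $\chi(I_Y)\geq \un q_Y$ for all proper subcurves $Y$, where $I_Y$ is $I_{|Y}$ modulo torsion. When $\un q$ is \emph{general} in the sense of \cite{MRV0}, for instance when no $\un q_Y$ is an integer, these sheaves have a projective fine moduli space $\J_X(\un q)$, constructed by E. Esteves \cite{Est} and called a \emph{fine compactified Jacobian}. It is the closed fiber of a family $\J_{\cX}(\un q)$ over the base of the semiuniversal deformation $\cX$ of $X$.

\begin{defi}\label{D:general}
The curve $X$ is \emph{Picard general} if, for some general polarization $\un q$, every line bundle on $\J_X(\un q)$ extends to $\J_{\cX}(\un q)$.
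\end{defi}

A smooth curve is Picard general if and only if its Jacobian has Picard number one.

\subsection{Main results}

Our main result is the converse of the theorem of Melo-Rapagnetta-Viviani.

\begin{thmA}
Let $X$ be a reduced connected projective complex curve with locally planar singularities and without separating nodes, and let $\J_X(\un q)$ be a fine compactified Jacobian of $X$. Assume that $X$ is Picard general. Then a reduced projective scheme $Z$ is a Fourier-Mukai partner of $\J_X(\un q)$ if and only if
$$Z\cong \J_X(\un q')$$
for some general polarization $\un q'$ on $X$.
\end{thmA}

\begin{corB}
Under the assumptions of Theorem A, $\J_X(\un q)$ has finitely many reduced Fourier-Mukai partners, and they are all birational to it. If $X$ is integral, then its compactified Jacobian has no reduced partner other than itself.
\end{corB}

Some generality assumption is needed even for smooth curves. If the endomorphism ring of a Jacobian $A$ is the ring of integers of a real quadratic field, and $\fa$ is a non-principal ideal, then $A\otimes \fa$ is a partner of $A$ not isomorphic to it, by the criterion of Orlov and Polishchuk. The next theorem shows that our assumption places no restriction on the singularities.

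The \emph{incidence graph} of $X$ is the bipartite graph whose vertices are the irreducible components and the singular points, and whose edges are the branches at the singular points. Call two singular points \emph{linked} if they lie on a common circuit (simple cycle) of this graph, and consider the equivalence relation generated by this.

\begin{thmC}
Let $X$ be a reduced connected projective complex curve with locally planar singularities and without separating nodes.
\begin{enumerate}[(i)]
\item A very general locally trivial deformation of $X$ is Picard general.
\item If all the components of $X$ are rational and all the singular points of $X$ are equivalent, then $X$ is Picard general.
\end{enumerate}
\end{thmC}

Part (ii) covers the curves with rational components and a single singular point, whose compactified Jacobians are the usual global models of the affine Springer fibers of $\GL_r$. It also covers every arrangement of at least three lines in $\bbP^2$.

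The first step towards Theorem A holds without any generality assumption.

\begin{thmD}
Let $X$ be as in Theorem C, let $Z$ be a reduced Fourier-Mukai partner of $\J_X(\un q)$, and let $L$ be an ample line bundle on $Z$.
\begin{enumerate}[(i)]
\item There is a Fourier-Mukai equivalence $\Phi$ from $Z$ to $\J_X(\un q)$ such that the perfect complexes $\Phi({\bf k}(z))$, for all smooth points $z\in Z$, and $\Phi(L^k)$, for all $k\gg 0$, have non-zero rank.
\item $Z$ is connected and Gorenstein of pure dimension $g$, its dualizing sheaf is trivial, and $H^*(Z,\cO_Z)$ is an exterior algebra on $g$ generators of degree one.
\end{enumerate}
\end{thmD}

Let us be explicit about what is not proved here. For curves that are not Picard general we obtain Theorem D, but no classification. We do not treat non-reduced partners, and we do not determine the group of autoequivalences. Corollary B deduces birationality from derived equivalence. We make no progress on the opposite implication for general Calabi-Yau varieties, which is the conjecture of Kawamata discussed in \cite{MRV1}.

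\subsection{Sketch of the proofs}

Write $\J=\J_X(\un q)$. As in \cite{Ar1}, \cite{Ar2}, \cite{MRV1} and \cite{MRV2}, we work over the semiuniversal deformation of $X$. The new difficulty is that a partner $Z$ does not come with any deformation, so we have to build one.

For {\bf Theorem D}, let $E$ be the image of a smooth point of $Z$. The group $J(X)\times J(X)$ acts on the derived category of $\J$ by translations and twists. The infinitesimal stabilizer of $E$ is a subspace of $\bbC^2\otimes H^1(X,\cO_X)$, that is, a pencil of matrices. The Fourier-Mukai transform and the twist by an ample line bundle act on the factor $\bbC^2$. If the pencil is regular, these autoequivalences bring $E$ to a complex of non-zero rank. If it is singular, then $E$ is numerically orthogonal to its whole orbit. We exclude this by the Hodge-Riemann relations on a nilpotent orbit of the degeneration.

For {\bf Theorem A}, we view $Z$ as an open subset of the closed fiber of the moduli space of complexes on $\J_{\cX}(\un q)$. This way of deforming a partner is due to Lieblich-Olsson \cite{LO1}, who used it for K3 surfaces. By the trace argument of Mukai \cite{Muk2} and Artamkin \cite{Art}, the complexes of Theorem D(i) are unobstructed when $X$ is Picard general. The singular points of $Z$ give non-perfect complexes, about which we know nothing. However, since $Z$ is reduced, flatness at its smooth points forces flatness everywhere. We obtain a regular minimal model of the generic Jacobian with closed fiber $Z$, and we show that all such models are universal fine compactified Jacobians.

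{\bf Theorem C} combines Picard-Lefschetz theory with the classical infinitesimal Noether-Lefschetz argument, which we apply along the singular fibers.

\subsection{Outline of the paper}

Section \ref{S:prel} collects the results that we need from \cite{MRV0}, \cite{MRV1} and \cite{MRV2}. Section \ref{S:spec} studies the numerical classes of perfect complexes on $\J$, and Section \ref{S:D} proves Theorem D. Partners are deformed in Section \ref{S:def}. Theorem A and Corollary B are proved in Section \ref{S:A}, and Theorem C in Section \ref{S:C}.

\subsection*{Notations}

\begin{convention}
We work over $\bbC$. The curve $X$ is always as in Theorem C, of arithmetic genus $g\geq 1$, and $J(X)$ is its \textbf{generalized Jacobian}. The action of $a\in J(X)$ on a fine compactified Jacobian is denoted by $t_a$.
\end{convention}

\begin{convention}
For a scheme $Y$, we denote by $D(Y)$ the unbounded \textbf{derived category} of quasi-coherent sheaves and by $D^b(Y)$ the bounded derived category of coherent sheaves. Operations on complexes are derived, and ${\bf k}(y)$ is the skyscraper sheaf at $y$. If $Y$ is flat over a Noetherian ring $\Lambda$, an object of $D^b(Y)$ is \textbf{$\Lambda$-perfect} if it has finite Tor-dimension over $\Lambda$. We set $\chi(E,F)=\sum(-1)^i\dim \Ext^i(E,F)$.
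\end{convention}

\begin{convention}
A \textbf{Fourier-Mukai equivalence} between projective schemes $Z$ and $Y$ is an equivalence $\Phi^K:D(Z)\to D(Y)$ given by a kernel $K\in D^b(Z\times Y)$. One exists whenever there is a $\bbC$-linear exact equivalence $D^b(Z)\cong D^b(Y)$; see \cite{Bal} and \cite[\S 9]{LuO}. It preserves perfect complexes, since these are the compact objects.
\end{convention}

\section{Universal fine compactified Jacobians}\label{S:prel}

Here we fix the notation for the rest of the paper and recall the known results on which it rests.

\subsection{The semiuniversal family}

Let $\pi:\cX\to S=\Spec R$ be the effective semiuniversal deformation of $X$. Let $\m$ be the maximal ideal of $R$, let $Q$ be its fraction field, and let $J(\cX)\to S$ be the relative generalized Jacobian, a smooth and separated group scheme.

\begin{fact}\label{F:univ}
Let $\un q$ be a general polarization on $X$.
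\begin{enumerate}[(i)]
\item \label{F1} $R$ is a power series ring and $\cX$ is regular. The generic fiber of $\pi$ is smooth, and the fibers over the points of codimension one are geometrically integral.
\item \label{F2} The Jacobian $A$ of the generic fiber satisfies $\End(A_{\ov Q})=\bbZ$.
\item \label{F3} $\J_{\cX}(\un q)$ is regular and irreducible. The morphism $u:\J_{\cX}(\un q)\to S$ is projective and flat of relative dimension $g$, with trivial relative dualizing sheaf. Its geometric fibers are fine compactified Jacobians of the fibers of $\pi$. They are reduced and connected, and integral when the curve is integral.
\item \label{F4} The Poincar\'e bundle induces an isomorphism $J(\cX)\to \Pic^o(\J_{\cX}(\un q))$, written $M\mapsto \cP_M$.
\item \label{F5} There is an isomorphism of algebras $H^*(\J_X(\un q),\cO)\cong \bigwedge^* H^1(X,\cO_X)$.
\end{enumerate}
\end{fact}
\begin{proof}
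For \eqref{F1}, see \cite[Lemma 3.1, Cor. 3.8]{MRV1}. The scheme $\cX$ is regular because $\pi$ induces a versal deformation of each singular point, and these are hypersurface singularities. By openness of versality, the generic fiber of $\pi$ is a generic curve of genus $g$, which gives \eqref{F2}. For \eqref{F3}, see \cite[Thms. A and C]{MRV0}. Part \eqref{F4} is \cite[Thm. 7.4]{MRV1} together with \cite[Cor. B]{MRV1}. Part \eqref{F5} is \cite[Cor. B]{MRV1}, whose proof identifies the left hand side with the Ext algebra of a point of $J(X)$.
\end{proof}

Every line bundle on $X$ extends to $\cX$, and tensoring with the extension identifies $\J_{\cX}(\un q)$ with another universal fine compactified Jacobian. \emph{We will therefore assume that $\cO_X$ is $\un q$-stable}, so that $|\un q|=1-g$. We write
$$\J:=\J_X(\un q),\qquad \cJ:=\J_{\cX}(\un q).$$
The generic fiber of $\cJ$ is $A$.

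\subsection{The Poincar\'e sheaf}

\begin{fact}[Arinkin, Melo-Rapagnetta-Viviani]\label{F:FM}
Any two fine compactified Jacobians of $X$ are Fourier-Mukai partners. Moreover, the Poincar\'e bundle extends to a coherent sheaf $\ov\cP$ on $\J\times \J$ with the following properties.
\begin{enumerate}[(i)]
\item \label{P1} $\ov\cP$ is symmetric and flat over both factors, and $\bbF:=\Phi^{\ov\cP}$ is an autoequivalence of $D(\J)$.
\item \label{P2} $(t_a\times \id)^*\ov\cP\cong \ov\cP\otimes p_2^*\cP_a$ for $a\in J(X)$, and this holds in families.
\item \label{P3} $\ov\cP$ is the restriction of an $S$-flat sheaf on $\cJ\times_S\cJ$, namely the direct image of the universal Poincar\'e bundle from the open subset where the latter is defined.
\end{enumerate}
\end{fact}
\begin{proof}
See \cite[Thm. A and \S\S 4--6]{MRV2}, and \cite{Ar2} for integral curves.
\end{proof}

\begin{convention}\label{N:model}
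For topological arguments we need a base of finite type. By Artin's algebraization theorem, $\pi$ is the completion at a point $0$ of a family of curves over a smooth variety $T$, versal at every point. Replace $T$ with an \'etale neighborhood of $0$. Then the construction of \cite{Est} gives a flat projective family $\cJ_T\to T$ of fine compactified Jacobians which induces $\cJ$. The sheaf of Fact \ref{F:FM}\eqref{P3} is also defined over $T$. It is flat over both factors, by the fiberwise criterion for flatness.

We fix a relatively ample line bundle $\cH$ on $\cJ_T$ and call $H$ its restriction to $\J$. By Fact \ref{F:univ}\eqref{F4}, the rule $a\mapsto t_a^*\cH\otimes \cH^{-1}$ defines a morphism $J(\cX)\to J(\cX)$. On the generic fiber it is the multiplication by an integer $n\neq 0$, by Fact \ref{F:univ}\eqref{F2}. Hence it is so everywhere, and we have, in families,
\begin{equation}\label{E:square}
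t_a^*H\cong H\otimes \cP_a^{\,n}.
\end{equation}
\end{convention}

\subsection{Integral transforms in families}

Fiberwise criteria like the following one are well known; see \cite{HLS} and \cite{GLMP}. We include a proof of the version that we use.

\begin{lemma}\label{L:fiberwise}
Let $\cY$ and $\cY'$ be flat projective $S$-schemes, with closed fibers $Y$ and $Y'$. Let $\cK$ be an $R$-perfect complex on $\cY\times_S\cY'$ whose restriction to $Y\times Y'$ defines an equivalence $D(Y)\to D(Y')$. Then $\Phi=\Phi^{\cK}:D(\cY)\to D(\cY')$ is an equivalence, and it identifies $D^b(\cY)$ with $D^b(\cY')$.
\end{lemma}
\begin{proof}
An object $F\in D(\cY)$ is $R$-perfect if and only if $\RHom(P,F)$ is a perfect complex of $R$-modules for every perfect $P$. To see this, embed $\cY$ in $\bbP^N_S$ and use Beilinson's resolution of the diagonal. As $R$ is regular, the $R$-perfect objects are those of $D^b(\cY)$. So the second assertion follows from the first.

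Let $P$ and $P'$ be perfect on $\cY$. Then $\Phi(P)$ is bounded above with coherent cohomology, and its restriction to $Y'$ is perfect. Hence $\Phi(P)$ is perfect. The map $\RHom(P,P')\to \RHom(\Phi P,\Phi P')$ of perfect complexes of $R$-modules is an isomorphism modulo $\m$, hence an isomorphism. Therefore $\Phi$ is fully faithful.

Let $\Psi$ be the right adjoint of $\Phi$ and let $F$ be perfect on $\cY'$. By the above criterion, $\Psi F\in D^b(\cY)$. Hence the cone $C$ of $\Phi\Psi F\to F$ is bounded above with coherent cohomology. It satisfies $\RHom(\Phi(\cO_{\cY}(j)),C)=0$ for all $j$. The restrictions of the $\Phi(\cO_{\cY}(j))$ generate $D(Y')$, so $C_{|Y'}=0$, and $C=0$ by Nakayama's lemma. Thus $\Phi$ is essentially surjective.
\end{proof}

\section{Specialization to a smooth Jacobian}\label{S:spec}

Denote by $\Gamma$ the set of autoequivalences of $D(\J)$ that are compositions of the functors $\bbF$, $-\otimes H$ and $-\otimes H^{-1}$. This section is devoted to the following positivity statement.

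\begin{prop}\label{P:HR}
Let $E$ be a perfect complex on $\J$ such that $\chi(F,E)\neq 0$ for some perfect complex $F$. Then $\chi(E,\gamma E)\neq 0$ for some $\gamma\in \Gamma$.
\end{prop}

The complex $E$ need not deform to the nearby Jacobians, but its Chern character does. Choose a smooth algebraic curve in $T$ through $0$ whose general point corresponds to a smooth fiber, and a small disc $\mathbb D$ in it around $0$. For a projective family $\cY$ over this curve, the restriction of $\cY$ to $\mathbb D$ retracts onto $Y_0$. This gives a specialization map $\spe:H^*(Y_0,\bbQ)\to H^*(Y_t,\bbQ)$ for $t\in {\mathbb D}\setminus\{0\}$, which is a ring homomorphism and is functorial in $\cY$.

\begin{lemma}\label{L:RR}
Assume that $Y_t$ is smooth for $t\neq 0$. Let $\cG$ be a coherent sheaf on $\cY$, flat over the base, and let $E$ be a perfect complex on $Y_0$. Then
$$\chi(Y_0,E\otimes \cG_0)=\int_{Y_t}\spe(\ch E)\,\ch(\cG_t)\,\td(Y_t).$$
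\end{lemma}
\begin{proof}
Embed the family in $\bbP^N\times {\mathbb D}$. Choose a neighborhood $U\subset \bbP^N$ of $Y_0$ that retracts onto $Y_0$, and let $e\in H^*(U,\bbQ)$ extend $\ch E$. For small $t$ we have $Y_t\subset U$ and $e_{|Y_t}=\spe(\ch E)$.

By flatness, a finite locally free resolution of $\cG$ on $\bbP^N\times{\mathbb D}$ restricts to a resolution of each $\cG_t$. Hence the localized Chern characters of the sheaves $\cG_t$ on $\bbP^N$ all define the same class $c\in H^*_c(U,\bbQ)$. By the Riemann-Roch theorem of \cite{BFM}, both sides of the formula are equal to $\int_U e\,c\,\td(\bbP^N)$.
\end{proof}

We apply this to the restriction of $\cJ_T$. Its fiber $A_t$ over $t\neq 0$ is a Jacobian, with principal polarization $\theta\in H^2(A_t,\bbQ)$. For a perfect complex $E$ on $\J$, set
$$v(E):=\spe(\ch E)\in H^*(A_t,\bbQ)=\textstyle\bigwedge^*H^1(A_t,\bbQ).$$
In general $v(E)$ is not a Hodge class on $A_t$. However, it is one for another complex structure.

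\begin{lemma}\label{L:Hodge}
There is a Hodge structure of weight one on $H^1(A_t,\bbQ)$, polarized by $\theta$, for which the component of $v(E)$ of degree $2p$ has type $(p,p)$ for all $p$.
\end{lemma}
\begin{proof}
After a finite base change the monodromy is unipotent, with logarithm $N$. Let $F_{\lim}$ be the limit Hodge filtration on $H^1(A_t,\bbC)$. It induces the limit Hodge filtration on the exterior powers. The map $\spe$ is a morphism of mixed Hodge structures with image in $\ker N$. Indeed, this holds for semistable families (see \cite[Chap. 11]{PS}), and $\spe$ factors through the cohomology of the central fiber of a semistable model dominating our family.

The class $\ch_p(E)$ is rational and lies in $F^pH^{2p}(\J)$. So its specialization lies in $F^p_{\lim}\cap \ker N$, and hence in $\exp(zN)F^p_{\lim}$ for every $z\in \bbC$. By the nilpotent orbit theorem \cite[Thm. 4.9]{Sch}, $\exp(zN)F_{\lim}$ is a Hodge structure polarized by $\theta$ when ${\rm Im}\, z\gg 0$.
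\end{proof}

\begin{proof}[Proof of Proposition \ref{P:HR}]
For even classes on $A_t$ put $\langle a,b\rangle=\int a^{\vee}b$, where $\vee$ acts by $(-1)^p$ in degree $2p$. Set $v=v(E)$. Lemma \ref{L:RR} gives $\chi(F,E)=\langle v(F),v\rangle$, so $v\neq 0$.

Write $\gamma\in \Gamma$ as a word in the generators. Let $\gamma^H$ be the same word in the cohomological Fourier transform of $A_t$ and the multiplications by $\exp(\pm c_1(\cH_t))=\exp(\pm|n|\theta)$.

\un{Claim:} $\chi(E,\gamma E)=\langle v,\gamma^Hv\rangle$.

Indeed, suppose that $\bbF$ occurs $s$ times in $\gamma$. On the $(s+1)$-fold fiber product of the family, consider the tensor product $\cG$ of the Poincar\'e sheaves of consecutive factors and of the powers of $\cH$ prescribed by $\gamma$. The Poincar\'e sheaf is flat over both factors, so there are no higher Tor sheaves and $\cG$ is flat over the base. By base change and the projection formula,
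$$\chi(E,\gamma E)=\chi(\J^{\,s+1},p_1^*E\otimes p_{s+1}^*E^{\vee}\otimes \cG_0).$$
The Claim now follows from Lemma \ref{L:RR}, since $\td(A_t)=1$.

The Lefschetz action of $\mathfrak{sl}_2$ on $H^*(A_t,\bbQ)$ defined by $\theta$ integrates to $\SL_2$. The upper unipotent matrices act by $\exp(m\theta)$. On even cohomology, the Fourier transform is the action of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ up to sign; see \cite{Bea}. So, up to sign, the operators $\gamma^H$ are those of a Zariski dense subgroup of $\SL_2$.

Suppose that $\chi(E,\gamma E)=0$ for all $\gamma$. Then $\langle v,wv\rangle=0$ for every $w$ in the linear span $\mathcal U$ of the operators of $\SL_2$. Write $v=\sum \theta^jv_{p,j}$, with $v_{p,j}$ primitive of degree $2p$ and $0\leq j\leq g-2p$, and choose $(p,j)$ with $v_{p,j}\neq 0$. The algebra $\mathcal U$ is the product of the endomorphism algebras of the irreducible representations that occur. So it contains the operator $w$ which sends $\theta^jx$ to $\theta^{g-2p-j}x$, for $x$ primitive of degree $2p$, and kills the other summands of the Lefschetz decomposition. We get
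$$0=\langle v,wv\rangle=\pm\int_{A_t}v_{p,j}^2\,\theta^{g-2p}.$$
But $v_{p,j}$ is a non-zero rational primitive class of type $(p,p)$ for the Hodge structure of Lemma \ref{L:Hodge}. This contradicts the Hodge-Riemann relations.
\end{proof}

\section{Proof of Theorem D}\label{S:D}

\subsection{Infinitesimal stabilizers}

Let $\fj=H^1(X,\cO_X)$ be the Lie algebra of $J(X)$. We identify it with $H^1(\J,\cO_{\J})$ by Fact \ref{F:univ}\eqref{F4}. For a perfect complex $E$ on $\J$, the family $t_a^*E\otimes \cP_M$, parametrized by $(a,M)\in J(X)\times J(X)$, has a Kodaira-Spencer map
$$\fj\oplus\fj=\bbC^2\otimes \fj\longrightarrow \Ext^1(E,E).$$
We denote its kernel by $\fh_E$. On the second summand, the map is $\eta\mapsto \eta\otimes \id_E$. Recall that
\begin{equation}\label{E:trace}
\tr(\eta\otimes \id_E)=\rk(E)\,\eta \qquad \text{for all } \eta\in H^*(\J,\cO_{\J}).
\end{equation}

By Fact \ref{F:FM}\eqref{P1} and \eqref{P2}, we have $\bbF(t_a^*E\otimes \cP_M)\cong t_M^*\bbF(E)\otimes \cP_a^{-1}$ over the dual numbers. Together with \eqref{E:square}, this gives
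\begin{equation}\label{E:action}
\fh_{\bbF(E)}=\{(\eta,-\xi):(\xi,\eta)\in \fh_E\},\qquad
\fh_{E\otimes H}=\{(\xi,\eta-n\xi):(\xi,\eta)\in \fh_E\}.
\end{equation}
Hence to every word $\gamma\in \Gamma$ is attached a matrix $[\gamma]\in \SL_2(\bbZ)$, acting on the first factor of $\bbC^2\otimes \fj$, such that $\fh_{\gamma E}=[\gamma]\fh_E$.

\begin{lemma}\label{L:orth}
Let $E$ and $F$ be perfect complexes on $\J$. If $\fh_E\cap \fh_F\neq 0$, then $\chi(E,F)=0$.
\end{lemma}
\begin{proof}
Take a non-zero $(\xi,\eta)$ in the intersection. Applying $\bbF$ to both complexes if necessary, we can assume that $\xi\neq 0$. The first order deformations of $E$ and of $F$ in the direction $(\xi,\eta)$ are trivial. The twists cancel in $G:=E^{\vee}\otimes F$, so $(\xi,0)\in \fh_G$. By \eqref{E:action} we have $(0,\xi)\in \fh_{\bbF(G)}$, and \eqref{E:trace} gives $\rk\bbF(G)=0$. The derived fiber of $\bbF(G)$ at the point $[\cO_X]$ is $R\Gamma(\J,G)$. Therefore $\chi(E,F)=\chi(G)=0$.
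\end{proof}

The next lemma is an elementary piece of Kronecker's theory of singular pencils.

\begin{lemma}\label{L:pencil}
Let $\fh\subseteq \bbC^2\otimes \fj$ be a subspace such that $\fh\cap(\ell\otimes \fj)\neq 0$ for infinitely many lines $\ell\subset \bbC^2$. Then $\fh\cap \sigma\fh\neq 0$ for every $\sigma\in \GL_2(\bbC)$.
\end{lemma}
\begin{proof}
Choose non-zero vectors $e_i\otimes \xi_i\in \fh$, for $i\geq 0$, with the $e_i$ pairwise independent. Let $m$ be the first index such that $\xi_m=\sum_{i<m}a_i\xi_i$ for some scalars $a_i$. Let $\fa$ be the span of $\xi_0,\ldots,\xi_{m-1}$, which has dimension $m$.

A relation $\sum_{i\leq m}c_i\,e_i\otimes \xi_i=0$ gives $c_ie_i+c_ma_ie_m=0$ for all $i<m$, that is, $c_i=c_ma_i=0$. Since $\xi_m\neq 0$, also $c_m=0$. So $\fh$ meets the $2m$-dimensional space $\bbC^2\otimes \fa$ in dimension at least $m+1$. The same holds for $\sigma\fh$, and the two intersections must meet.
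\end{proof}

\begin{prop}\label{P:rank}
Let $E$ be a perfect complex on $\J$ such that $\Ext^*(E,E)$ is an exterior algebra on $g$ generators of degree one, and such that $\chi(F,E)\neq 0$ for some perfect complex $F$. Then $\rk(\gamma E)\neq 0$ for some $\gamma\in \Gamma$.
\end{prop}
\begin{proof}
By Proposition \ref{P:HR} and Lemma \ref{L:orth}, there is a matrix $\sigma$ with $\fh_E\cap \sigma\fh_E=0$. By Lemma \ref{L:pencil}, $\fh_E$ meets $\ell\otimes \fj$ non-trivially for only finitely many lines $\ell$. By \eqref{E:action}, the lines $[\gamma]^{-1}(0\oplus \bbC)$, for $\gamma\in\Gamma$, form an infinite set. So we can find $\gamma$ such that $E':=\gamma E$ satisfies $\fh_{E'}\cap (0\oplus \fj)=0$.

This means that the algebra homomorphism $H^*(\J,\cO_{\J})\to \Ext^*(E',E')$ is injective in degree one. Both algebras are exterior algebras on $g$ generators, so it is an isomorphism. The trace $\Ext^g(E',E')\to H^g(\J,\cO_{\J})$ is non-zero, because it is Serre dual to the inclusion $\bbC\to \Hom(E',E')$. Now \eqref{E:trace} in degree $g$ shows that $\rk E'\neq 0$.
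\end{proof}

\subsection{Application to partners}

\begin{proof}[Proof of Theorem D]
Let $\Phi:D(Z)\to D(\J)$ be a Fourier-Mukai equivalence. The scheme $Z$ is connected, because $D(\J)$ is indecomposable.

Let $\omega_Z^{\bullet}$ be the dualizing complex of $Z$. Serre duality on $Z$ and on $\J$ gives isomorphisms
$$\Hom(P,\omega_Z^{\bullet})\cong \Hom(\cO_Z,P)^{\vee}\cong \Hom(\Phi P,\Phi\cO_Z[g])\cong \Hom(P,\cO_Z[g]),$$
natural in the perfect complex $P$. The identity of $\cO_Z[g]$ corresponds to a morphism $\cO_Z[g]\to \omega_Z^{\bullet}$ which induces these isomorphisms, and which is therefore an isomorphism. Hence $Z$ is Gorenstein of pure dimension $g$, with trivial dualizing sheaf.

Since $Z$ is reduced, it has a smooth point $z_0$. The complex $\Phi({\bf k}(z_0))$ satisfies the hypotheses of Proposition \ref{P:rank}, with $F=\Phi(\cO_Z)$. Composing $\Phi$ with an element of $\Gamma$, we can assume that it has non-zero rank.

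Fix a smooth point $x\in \J$ and set $G:=\Phi^{-1}({\bf k}(x))$, a perfect complex on $Z$. For every perfect complex $P$ on $Z$ we have
$$\rk \Phi(P)=(-1)^g\chi({\bf k}(x),\Phi P)=(-1)^g\chi(G,P).$$
For $P={\bf k}(z)$, with $z$ smooth, the right hand side is $(-1)^g\rk G$. It does not depend on $z$, and it is non-zero for $z=z_0$. For $P=L^k$, it is a polynomial in $k$ whose coefficient of $k^g$ is a non-zero multiple of $\rk G$. This proves (i).

As $\rk G\neq 0$, the trace shows that $H^*(Z,\cO_Z)$ embeds into $\Ext^*(G,G)\cong \bigwedge^*\bbC^g$. In the same way, for $k\gg 0$ the algebra $H^*(\J,\cO_{\J})\cong\bigwedge^*\bbC^g$ embeds into $\Ext^*(\Phi L^k,\Phi L^k)=H^*(Z,\cO_Z)$. Comparing dimensions, both embeddings are isomorphisms. This completes the proof of (ii).
\end{proof}

\section{Deformations of Fourier-Mukai partners}\label{S:def}

In this section we assume that \emph{every line bundle on $\J$ extends to $\cJ$}, and we show that reduced partners of $\J$ then extend to partners of $\cJ$.

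\begin{lemma}\label{L:unobs}
Let $E$ be a perfect complex on $\J$ with $\rk E\neq 0$ and $\dim \Ext^2(E,E)=\binom{g}{2}$. Let $\Lambda'\to \Lambda$ be a small extension of local Artinian $R$-algebras with residue field $\bbC$. Then every deformation of $E$ to $\cJ_{\Lambda}$ extends to $\cJ_{\Lambda'}$.
\end{lemma}
\begin{proof}
First, every line bundle $N$ on $\cJ_{\Lambda}$ extends to $\cJ_{\Lambda'}$. Indeed, after twisting by a line bundle on $\cJ$, we can assume that $N_{|\J}$ is trivial. Then $N$ is a $\Lambda$-point of $\Pic^o(\cJ)$, which is smooth over $S$ by Fact \ref{F:univ}\eqref{F4}.

A deformation $E_{\Lambda}$ of $E$ is a perfect complex. The obstruction to extending it lies in $\Ext^2(E,E)\otimes I$, where $I=\ker(\Lambda'\to \Lambda)$, by \cite[Thm. 3.1.1]{Lie}. Its trace is the obstruction to extending $\det E_{\Lambda}$, by the main theorem of \cite{LO2}, and so it vanishes. By \eqref{E:trace}, the map $\tr:\Ext^2(E,E)\to H^2(\J,\cO_{\J})$ is surjective. Its source and target have the same dimension, so it is injective.
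\end{proof}

\begin{thm}\label{T:deform}
Let $Z$ be a reduced Fourier-Mukai partner of $\J$. Then $Z$ is the closed fiber of a flat projective $S$-scheme $\cZ$ such that:
\begin{enumerate}[(i)]
\item \label{d1} there is an equivalence $D(\cZ)\to D(\cJ)$ with kernel in $D^b(\cZ\times_S\cJ)$;
\item \label{d2} $\cZ$ is regular, with trivial relative dualizing sheaf;
\item \label{d3} the generic fiber $\cZ_Q$ is isomorphic to $A$ over $Q$.
\end{enumerate}
\end{thm}
\begin{proof}
Fix an ample line bundle $L$ on $Z$ and an equivalence $\Phi=\Phi^K$ as in Theorem D. Set $S_m=\Spec R/\m^{m+1}$.

By \cite[Thm. 4.2.1, Cor. 4.3.3]{Lie}, the relatively perfect complexes on $\cJ\to S$ that are simple and have no negative self-extensions form an algebraic stack. This stack is a ${\mathbb G}_m$-gerbe over an algebraic space $\cM$, locally of finite type over $S$. Let $\cM_0$ be the closed fiber of $\cM$.

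\un{Claim 1:} The kernel $K$ defines an open embedding $Z\to \cM_0$.

Indeed, for every affine scheme $U$ of finite type over $\bbC$, the kernel $K$ defines a $U$-linear equivalence $D(Z\times U)\to D(\J\times U)$, compatibly with base change. It preserves $U$-perfect complexes, by the criterion at the beginning of the proof of Lemma \ref{L:fiberwise}. So $\cM_0$ is isomorphic to the corresponding moduli space of complexes on $Z$. In the latter, the sheaves of length one form an open subspace isomorphic to $Z$.

Let $\cZ_m$ be the open subspace of $\cM\times_SS_m$ with underlying set $Z$. It is a thickening of $Z$, hence a scheme, and $\cZ_m\times_{S_m}S_0=Z$.

\un{Claim 2:} $\cZ_m$ is flat over $S_m$.

By the local criterion for flatness, we must show that the surjections
$$\cO_Z\otimes_{\bbC}\m^i/\m^{i+1}\longrightarrow \m^i\cO_{\cZ_m}/\m^{i+1}\cO_{\cZ_m}\qquad (i\leq m)$$
are injective. If $z\in Z$ is a smooth point, Lemma \ref{L:unobs} applies to $\Phi({\bf k}(z))$ and shows that $\cM\to S$ is smooth at $z$. So the kernels vanish on the smooth locus of $Z$, which is dense. They are subsheaves of free modules on the reduced scheme $Z$, hence they are zero.

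\un{Claim 3:} For $k\gg 0$, the complex $K\otimes p_Z^*L^k$ extends to a compatible system of $\cZ_m$-perfect complexes $\cK_m$ on $\cZ_m\times_S\cJ$, and $L$ extends to a compatible system of line bundles on the $\cZ_m$.

By both parts of Theorem D, Lemma \ref{L:unobs} applies to $\Phi(L^k)$ and $\Phi(L^{k+1})$. So these extend to compatible systems of perfect complexes $F_m$ and $F'_m$ on $\cJ\times_SS_m$.

Let $\mathcal E$ be the universal complex over the gerbe above $\cZ_m$, and let $p$ be the projection onto the gerbe. The complex $Rp_*(F_m^{\vee}\otimes \mathcal E)$ is perfect, and its fiber at $z$ is $\RHom(L^k,{\bf k}(z))\cong\bbC$. So it is a line bundle, on which ${\mathbb G}_m$ acts with weight one. Hence $\cZ_m$ is a fine moduli space for complexes together with a trivialization of this line bundle. Let $\cK_m$ be the universal complex.

The $\cK_m$ are compatible with each other. Moreover $\cK_0\cong K\otimes p_Z^*L^k$, because $Rp_{Z*}(\Phi(P)^{\vee}\otimes K)\cong P^{\vee}$ for every perfect $P$, by full faithfulness. For the same reason, $Rp_*(F_m'^{\vee}\otimes \cK_m)$ is a line bundle on $\cZ_m$ that extends $L^{-1}$. This proves Claim 3.

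By Grothendieck's existence theorem, the $\cZ_m$ are the truncations of a flat projective $S$-scheme $\cZ$. The $\cK_m$ are $S_m$-perfect by Claim 2. By \cite[Prop. 3.6.1]{Lie}, they come from an $R$-perfect complex $\cK$ on $\cZ\times_S\cJ$. Lemma \ref{L:fiberwise} now gives \eqref{d1}.

The equivalence preserves both $D^b$ and the perfect complexes. These two subcategories agree on the regular scheme $\cJ$, so they agree on $\cZ$. Hence $\cZ$ is regular. The Serre duality argument in the proof of Theorem D, with duality over $R$ in place of duality over $\bbC$, shows that the relative dualizing complex of $\cZ$ is $\cO_{\cZ}[g]$. This proves \eqref{d2}.

The generic fiber $\cZ_Q$ is a smooth projective partner of $A$ over $Q$. It becomes an abelian variety over $\ov Q$, by \cite{HN}. It has a $Q$-point, since a smooth point of $Z$ lifts to a section by Hensel's lemma. So it is an abelian variety $A'$ over $Q$. By \cite[Thm. 2.19]{Orl}, there is an isomorphism $A'\times A'^{\vee}\cong A\times A^{\vee}\cong A^2$ over $Q$. By Fact \ref{F:univ}\eqref{F2}, $A'$ is then the image of an idempotent of rank one in $\End(A^2)={\rm Mat}_2(\bbZ)$. Such an idempotent is conjugate under $\GL_2(\bbZ)$ to a coordinate projection. Hence $A'\cong A$, which is \eqref{d3}.
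\end{proof}

\section{Proof of Theorem A and Corollary B}\label{S:A}

It remains to identify the family $\cZ$ of Theorem \ref{T:deform}. We will use the determinantal polarizations of fine compactified Jacobians.

Let $r\geq 1$ and let $\cN$ be a line bundle on $\cX$ of relative degree $r(g-1)$. The vector bundle $\mathcal E=\cO_{\cX}^{r-1}\oplus \cN$ defines a polarization $\un q(r,\cN)$ of total degree $1-g$, by
$$\un q(r,\cN)_Y=-\frac{\deg(\cN_{|Y})}{r}.$$
It also defines a line bundle on each universal fine compactified Jacobian of total degree $1-g$, with fiber $\det R\Gamma(I\otimes \mathcal E)^{-1}$ at a sheaf $I$. We denote this line bundle, and its restriction to $A$, by $\lambda(r,\cN)$.

\begin{fact}\label{F:theta}
\noindent
\begin{enumerate}[(i)]
\item \label{t1} If $\un q'=\un q(r,\cN)$ is general, then $\lambda(r,\cN)$ is ample on $\J_{\cX}(\un q')$.
\item \label{t2} On $A$ we have $\lambda(r+r',\cN\otimes \cN')\cong\lambda(r,\cN)\otimes \lambda(r',\cN')$ and $\lambda(r,\cN\otimes M)\cong\lambda(r,\cN)\otimes \cP_M$ for $M$ of relative degree $0$. Every ample line bundle on $A$ is of the form $\lambda(r,\cN)$.
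\end{enumerate}
\end{fact}
\begin{proof}
Ampleness can be checked on the closed fiber, where \eqref{t1} is Esteves's construction of a projective embedding by theta functions; see \cite[Thm. C and \S 6]{Est}.

The formulas in \eqref{t2} hold because, on a smooth curve, the class of a vector bundle in the Grothendieck group depends only on its rank and determinant. For $r=1$, the line bundle $\lambda(1,\cN)$ is a principal polarization. It generates the N\'eron-Severi group of $A$, by Fact \ref{F:univ}\eqref{F2}. Every element of $\Pic^o(A)(Q)$ is of the form $\cP_M$ with $M\in A(Q)$. Since $\pi$ has a section, $M$ is a line bundle on $\cX_Q$, and it extends to the regular scheme $\cX$.
\end{proof}

\begin{prop}\label{P:minimal}
Let $\cZ$ be a regular scheme, flat and projective over $S$, with trivial relative dualizing sheaf and with generic fiber $A$. Then $\cZ\cong \J_{\cX}(\un q')$ over $S$, for some general polarization $\un q'$.
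\end{prop}
\begin{proof}
Let $\cJ'$ be any universal fine compactified Jacobian of total degree $1-g$.

\un{Claim:} The identity of $A$ extends to an isomorphism in codimension one between $\cZ$ and $\cJ'$, and restriction identifies the Picard groups of $\cZ$, $\cJ'$ and $A$.

This is the usual argument for minimal models. Let $\sigma$ and $\sigma'$ generate the relative dualizing sheaves of $\cZ$ and $\cJ'$. On $A$ we have $\sigma=f\sigma'$ with $f\in Q^*$. Let $D\subset \cZ$ be a prime divisor that does not meet $A$. By flatness it dominates a prime divisor $D_0\subset S$, and every prime divisor of $S$ arises in this way.

The order of $\sigma'$ along $D$ is the discrepancy of $D$ over $\cJ'$. As $\cJ'$ is regular, this order is non-negative, and it is positive if $D$ is exceptional over $\cJ'$. It is equal to $-\ord_Df$, so $\ord_{D_0}f\leq 0$. Exchanging the roles of $\cZ$ and $\cJ'$, we see that $f$ is a unit, and that no divisor is contracted in either direction.

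By Fact \ref{F:univ}\eqref{F1} and \eqref{F3}, a prime divisor of $\cJ'$ that does not meet $A$ is the full preimage of a prime divisor of $S$. It is principal, since $R$ is factorial. Hence the Picard groups of $\cJ'$ and $A$ agree, and the Claim follows.

Now let $\cL$ be an ample line bundle on $\cZ$, and write $\cL_{|A}=\lambda(r,\cN)$. Choose a line bundle $M$ on $\cX$ of relative degree $0$ whose degree on every proper subcurve of $X$ is non-zero. For $k\gg 0$, the line bundle
$$\lambda(kr,\cN^k\otimes M)\cong\cL_{|A}^k\otimes \cP_M$$
still extends to an ample line bundle on $\cZ$. The polarization $\un q'=\un q(kr,\cN^k\otimes M)$ satisfies
$$\un q'_Y=\un q(r,\cN)_Y-\frac{\deg(M_{|Y})}{kr},$$
which for $k\gg 0$ is not an integer for any proper subcurve $Y$. So $\un q'$ is general. By Fact \ref{F:theta}\eqref{t1}, the same line bundle on $A$ extends to an ample line bundle on $\cJ'=\J_{\cX}(\un q')$.

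By the Claim, the two ample line bundles correspond to each other under an isomorphism in codimension one between normal schemes. So they have the same $R$-algebra of sections, and $\cZ\cong \cJ'$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The ``if'' part is the theorem of Melo-Rapagnetta-Viviani recalled in Fact \ref{F:FM}. It also shows that the set of partners does not depend on $\un q$. So we can take $\un q$ as in Definition \ref{D:general} and, after a translation, assume that $\cO_X$ is $\un q$-stable. If $Z$ is a reduced partner, then Theorem \ref{T:deform} and Proposition \ref{P:minimal} show that $Z$ is the closed fiber of some $\J_{\cX}(\un q')$. That is, $Z\cong \J_X(\un q')$.
\end{proof}

\begin{proof}[Proof of Corollary B]
By \cite[Thms. A and B]{MRV0}, the fine compactified Jacobians of $X$ are birational to each other and fall into finitely many isomorphism classes. If $X$ is integral, they are all isomorphic. We conclude by Theorem A.
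\end{proof}

\section{Proof of Theorem C}\label{S:C}

Throughout this section we use the analytic topology. We restrict the families of \S\ref{N:model} to a small neighborhood $B$ of $0\in T$, and we still denote them by $\pi:\cX\to B$ and $u:\cJ\to B$.

The map from $B$ to the product $B_{\rm loc}$ of the semiuniversal deformation spaces of the singular points of $X$ is smooth. So we can assume that $B=B_{\rm loc}\times \Sigma$, where $\Sigma=\{0\}\times\Sigma$ is a ball parametrizing the locally trivial deformations of $X$, and that the discriminant is $\Delta=\Delta_{\rm loc}\times \Sigma$. We choose $B_{\rm loc}$ so that the local fundamental group of $B\setminus \Delta$ at each point of $\Sigma$ surjects onto $\pi_1(B\setminus \Delta)$. In Theorem C(i), ``very general'' means outside a countable union of proper closed analytic subsets of $\Sigma$.

\subsection{Invariant classes}

Let $\bbI$ be the space of global sections of the local system $\bigwedge^2R^1\pi_*\bbQ=R^2u_*\bbQ$ on $B\setminus \Delta$. It contains the principal polarization $\theta$. Fix $t\in B\setminus \Delta$ and identify $H_1(\cX_t,\bbQ)$ with $H^1(\cX_t,\bbQ)$ by the intersection form $(\,,)$. To a class $\omega\in \bbI$ we attach the endomorphism $\psi$ defined by $\omega(a,b)=(\psi a,b)$. It is self-adjoint and commutes with the monodromy, and $\theta$ corresponds to the identity.

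For a singular point $p\in X$, let $W_p\subseteq H_1(\cX_t,\bbQ)$ be the image of the homology of the Milnor fiber of $p$. The quotient of $H_1(\cX_t,\bbQ)$ by $\sum_pW_p$ is $H_1(X,\bbQ)$.

\begin{lemma}\label{L:PL}
Let $\omega\in \bbI$.
\begin{enumerate}[(i)]
\item \label{m1} $\psi$ acts on each $W_p$ as a scalar $n_p\in \bbQ$.
\item \label{m2} If $p$ and $p'$ are linked, then $n_p=n_{p'}$.
\item \label{m3} If $\psi$ acts on all the $W_p$ as the same scalar $c$, then $\omega-c\theta\in \bigwedge^2H^1(X,\bbQ)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\psi$ commutes with the Picard-Lefschetz transformation of a vanishing cycle $\delta$, the vector $\psi\delta$ is a multiple of $\delta$. The vanishing cycles at $p$ span $W_p$, and they are conjugate up to sign under the monodromy (see \cite[Chap. 7]{Loo}). This gives \eqref{m1}.

The boundary circles $\delta_b$ of the Milnor fibers are indexed by the edges $b$ of the incidence graph, and $\delta_b\in W_{p(b)}$, where $p(b)$ is the singular point on $b$. The map $a\mapsto \sum_b(a,\delta_b)\,b$ sends $H_1(\cX_t,\bbQ)$ onto the space of cycles of the graph. Suppose that $a$ maps to a circuit $\sum \epsilon_b\,b$. By self-adjointness, $\psi a$ maps to $\sum n_{p(b)}\epsilon_b\,b$. A cycle supported on a circuit is a multiple of that circuit, which gives \eqref{m2}.

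Under the assumption of \eqref{m3}, the form $\omega-c\theta$ has $\sum_pW_p$ in its kernel. So it descends to $H_1(X,\bbQ)$.
\end{proof}

\subsection{The de Rham bundle}

Let $\cV$ be the first hyperdirect image under $\pi$ of the complex $d:\cO_{\cX}\to \omega_{\pi}$, and let $\cF=\pi_*\omega_{\pi}$. The map $R^1\pi_*\cO_{\cX}\to R^1\pi_*\omega_{\pi}$ of vector bundles vanishes generically, hence everywhere. So $\cV$ is a vector bundle, compatible with base change, and there is an exact sequence
$$0\to \cF\to \cV\to R^1\pi_*\cO_{\cX}\to 0.$$

Outside a subset of codimension two of $B$, the fibers of $\pi$ have at most one node. There $\cV$ is the logarithmic de Rham bundle, that is, Deligne's canonical extension of $R^1\pi_*\bbC$ (see \cite[Chap. 11]{PS}). By Hartogs' theorem, the following properties therefore hold on all of $B$.
\begin{enumerate}[(a)]
\item The intersection form extends to a symplectic form on $\cV$, for which $\cF$ is Lagrangian.
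\item Every $\omega\in \bbI$ extends to a section of $\bigwedge^2\cV$, and $\psi$ extends to a self-adjoint endomorphism of $\cV$.
\item If $\xi$ is a vector field tangent to $\Delta$, then the Gauss-Manin derivative $\nabla_{\xi}$ preserves $\cV$ and commutes with $\psi$.
\end{enumerate}

Let $\omega^{0,2}$ be the image of $\omega$ in $\bigwedge^2R^1\pi_*\cO_{\cX}$. It is a holomorphic section over $B$, and it vanishes at $s$ if and only if $\psi$ preserves $\cF_s$.

If $\omega\in \bigwedge^2H^1(X,\bbQ)$, then its value at $0$ is its image under the map induced by $H^1(X,\bbC)\to \cV_0$. This last map is injective, because $\bbC$ is the kernel of $d:\cO_X\to \omega_X$.

\begin{prop}\label{P:criterion}
Let $s\in \Sigma$. Assume that every $\omega\in \bbI$ with $\omega^{0,2}(s)=0$ is a multiple of $\theta$. Then $\cX_s$ is Picard general.
\end{prop}
\begin{proof}
Apply Fact \ref{F:univ}\eqref{F4} and \eqref{F5} to all the fibers. We get that the sheaves $R^iu_*\cO_{\cJ}$ are locally free and commute with base change, and that the usual identifications $R^iu_*\cO_{\cJ}\cong\bigwedge^iR^1\pi_*\cO_{\cX}$ extend from $B\setminus \Delta$ to $B$.

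Let $N$ be a line bundle on $\cJ_s$. For a small Stein neighborhood $U$ of $s$, the class $c_1(N)$ extends to a class $c\in H^2(\cJ_U,\bbZ)$. By our choice of $B$, the restrictions of $c$ to the smooth fibers come from an element $\omega\in \bbI$. The image of $c$ in $H^2(\cJ_U,\cO)=H^0(U,R^2u_*\cO_{\cJ})$ is $\omega^{0,2}$. It vanishes at $s$, because $c$ restricts there to the class of a line bundle. So $\omega$ is a multiple of $\theta$, and $\omega^{0,2}$ vanishes identically.

By the exponential sequence, $c$ is the class of a line bundle on $\cJ_U$. Since $H^1(\cJ_U,\cO)\to H^1(\cJ_s,\cO)$ is surjective, this line bundle can be chosen to restrict to $N$. The family $\pi$ is versal at $s$. So, by GAGA and Grothendieck's existence theorem, $N$ extends to the universal fine compactified Jacobian of $\cX_s$.
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of Theorem C(ii)]
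Let $\omega\in \bbI$ with $\omega^{0,2}(0)=0$. By Lemma \ref{L:PL}, we have $\omega-c\theta\in \bigwedge^2H^1(X,\bbQ)$ for some $c\in \bbQ$, and the image of this class in $\bigwedge^2H^1(X,\cO_X)$ is zero. Since the components of $X$ are rational, $H^1(X,\bbC)$ maps isomorphically onto the Lie algebra of the maximal torus of $J(X)$. In particular, it injects into $H^1(X,\cO_X)$. Hence $\omega=c\theta$, and Proposition \ref{P:criterion} applies.
\end{proof}

\begin{proof}[Proof of Theorem C(i)]
The set $\bbI$ is countable. By Proposition \ref{P:criterion}, it is enough to show that a class $\omega\in \bbI$ such that $\omega^{0,2}$ vanishes on all of $\Sigma$ is a multiple of $\theta$. For such a class, $\psi$ preserves $\cF_{|\Sigma}$.

We will differentiate along Schiffer variations. Let $s\in \Sigma$ and let $x$ be a smooth point of $\cX_s$. Choose a relative local coordinate $z$ vanishing along a section through $x$. The vector field $z^{-1}\partial_z$ defines, near $s$, a holomorphic family of locally trivial first order deformations of the fibers. By versality, it is the Kodaira-Spencer image of a vector field $\xi$ on a neighborhood of $s$. Local triviality implies that $\xi$ is tangent to $\Delta$ and to $\Sigma$. So $\nabla_{\xi}$ acts on $\cV_{|\Sigma}$, where it commutes with $\psi$.

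Let $\ev_x\in \cF_s^{\vee}$ be the evaluation at $x$ with respect to $dz$. Up to a non-zero constant, the linear map $\cF_s\to \cV_s/\cF_s=\cF_s^{\vee}$ induced by $\nabla_{\xi}$ is
\begin{equation}\label{E:Schiffer}
\alpha\longmapsto \ev_x(\alpha)\,\ev_x.
\end{equation}
Indeed, on smooth fibers this is the classical formula for the derivative of the period map, and it extends to all fibers by continuity.

\un{Claim:} For every $s\in \Sigma$, the endomorphism $\varphi:=\psi_{|\cF_s}$ is a scalar.

On $\cV_s/\cF_s=\cF_s^{\vee}$, the endomorphism $\psi$ acts as the transpose $\varphi^{\vee}$. Since $\psi$ commutes with $\nabla_{\xi}$, formula \eqref{E:Schiffer} gives
$$\ev_x(\alpha)\,\varphi^{\vee}(\ev_x)=\ev_x(\varphi\alpha)\,\ev_x$$
for all $\alpha\in \cF_s$ and all smooth points $x$. The curve $\cX_s$ is Gorenstein of positive genus and has no separating nodes. So its dualizing sheaf is globally generated, by \cite[Thm. D]{Cat}. The above identity says that the canonical morphism $\cX_s\to \bbP(\cF_s^{\vee})$ lands in the disjoint union of the projectivized eigenspaces of $\varphi^{\vee}$. Its image is connected and spans the projective space, and the Claim follows.

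The characteristic polynomial of $\psi$ is constant on $B$ and has rational coefficients. By the Claim, it has a single root $c\in \bbQ$, and $\psi-c$ vanishes on $\cF_{|\Sigma}$. Hence $\psi-c$ also vanishes on $\nabla_{\xi}(\cF_{|\Sigma})$, for all $\xi$ as above. By \eqref{E:Schiffer}, these sections span $\cV_0$ together with $\cF_0$. Therefore $\omega-c\theta$ vanishes at $0$ as a section of $\bigwedge^2\cV$.

On the other hand, $c$ is the only eigenvalue of $\psi$. So Lemma \ref{L:PL}\eqref{m1} and \eqref{m3} give $\omega-c\theta\in \bigwedge^2H^1(X,\bbQ)$. Since $H^1(X,\bbC)\to \cV_0$ is injective, we conclude that $\omega=c\theta$.
\end{proof}

\end{document}
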